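# Tilting modules for generalised blob algebras in every level and characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hazi, Martin and Parker determined the indecomposable tilting modules of the blob algebra (level two) in characteristic zero, and conjectured a character formula for higher levels. We construct the indecomposable tilting modules in every level, every block and every characteristic, and identify the Ringel dual. In characteristic zero we prove their conjecture, in graded form and including singular blocks. In level two we give a closed character formula in every characteristic.

## 1. Introduction

### 1.1 The algebras

Let $k$ be a field of characteristic $p\ge0$. Fix $\ell\ge2$ and integers $0\le\kappa_1<\dots<\kappa_\ell<e$ with $\kappa_m-\kappa_{m'}\not\equiv\pm1\pmod e$. Let $R_n$ be the KLR algebra of the cyclic quiver on $\mathbb Z/e$, with generators $e(\mathbf i),y_r,\psi_r$ as in [HMP, Definition 1.1]. The *generalised blob algebra* $B_n$ of level $\ell$ is its quotient by the relations
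$$e(\mathbf i)=0\ \text{ if } i_1\notin\{\kappa_1,\dots,\kappa_\ell\}\text{ or }i_2=i_1+1,\qquad y_1=0.$$
The case $\ell=2$ is the doubly critical blob algebra of [HMP].

A *weight* is a vector $\lambda\in\mathbb Z_{\ge0}^\ell$ with sum $n$, viewed as an $\ell$-tuple of columns. Box $r$ of column $m$ has residue $\kappa_m+1-r$. We use the following known result ([Bo, BCHM]; see also [LR, LP]).

> **(C)** $B_n$ has a graded cellular basis $\psi_{\mathfrak{st}}$, indexed by pairs $\mathfrak s,\mathfrak t\in\mathrm{Std}(\lambda)$ of standard tableaux whose shape is a weight. The idempotent $e(\mathbf i)$ fixes $\psi_{\mathfrak{st}}$ on the left if $\mathfrak s$ has residue sequence $\mathbf i$, and kills it otherwise. Each cell has a basis element of the form $e(\mathbf i^\lambda)$.

Hence $B_n$ is quasi-hereditary. Write $L(\lambda),\Delta(\lambda),\nabla(\lambda),T(\lambda)$ for the simple, Weyl, dual Weyl and indecomposable tilting modules, graded so that $L(\lambda)$ and $T(\lambda)$ are self-dual. Put $V\langle j\rangle^i=V^{i-j}$ and $(T:\Delta)_v=\sum_j(T:\Delta\langle j\rangle)v^j$.

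We have $B_n=\bigoplus_\alpha B_\alpha$, where $\alpha$ runs over residue contents. Let $\Lambda_\alpha$ be the set of weights of content $\alpha$.

Let $W$ be the affine Weyl group of type $\tilde A_{\ell-1}$ generated by the reflections of $\mathbb R^\ell$ in the hyperplanes $a_m-a_{m'}\in e\mathbb Z$. Its simple reflections correspond to the walls of the alcove $C$ containing $\kappa$. Write $|w|$ for length. Let $w_\lambda$ be the *shortest* element with $\kappa-\lambda\in w_\lambda\overline C$. For $\lambda\in\Lambda_\alpha$,
$$\alpha_i-\alpha_{i+1}=\#\{m:\kappa_m\equiv i\}-\#\{m:\kappa_m-\lambda_m\equiv i\}.$$
So weights $\lambda,\mu$ have the same content exactly when $\kappa-\lambda$ and $\kappa-\mu$ are $W$-conjugate.

Let $h_{x,y}$ and $h^{y,x}$ be the Kazhdan–Lusztig and inverse Kazhdan–Lusztig polynomials, normalised as in [So1]. Thus $\sum_z(-1)^{|z|+|x|}h^{z,x}h_{z,y}=\delta_{x,y}$.

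### 1.2 Previous results

For $\ell=2$ and $p=0$, Hazi, Martin and Parker [HMP] constructed each $T(\mu)$ as a submodule of the tilting module $T(\mu_{\max})$ of maximal weight in its block. They deduced that
$$(T(\mu):\Delta(\lambda))_v=h^{w_\lambda,w_\mu}(v^{-1}).\tag{1}$$
They conjectured (1) for regular weights in every level when $p=0$. For $p>0$ they asked for a $p$-analogue of the inverse Kazhdan–Lusztig polynomials that would give the multiplicities.

Decomposition numbers are better understood. See [BCS, Bo] for characteristic zero and [CGM, LP] for level two in characteristic $p$. Bowman, Cox and Hazi [BCH] proved the conjecture of Libedinsky and Plaza [LP] that the regular decomposition numbers are $p$-Kazhdan–Lusztig polynomials.

I know of no previous determination of the tilting modules for $\ell>2$ or for $p>0$. In characteristic zero one could also approach (1) through Koszul duality [AMRW] or Webster's algebras [We]. We use neither these results nor [BCH].

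### 1.3 New results

In §2 we define Laurent polynomials ${}^ph^{y,x}\in\mathbb Z_{\ge0}[v^{\pm1}]$, depending only on $p$ and $x,y\in W$. They record stalks of parity sheaves on the stack of bundles on $\mathbb P^1$ with flags at $0$ and $\infty$. The existence of these sheaves is proved in §3.

**Theorem A.** *Let $\ell$, $p$ and $\alpha$ be arbitrary. There is an explicit smooth variety $Y$, paved by affine spaces $Y^\lambda$ $(\lambda\in\Lambda_\alpha)$, and a complex $\mathcal L$ on $Y$ with $B_\alpha\cong\operatorname{Hom}^\bullet(\mathcal L,\mathcal L)$, such that the following hold.*

1. *The functor $\Phi(F)=H^\bullet(Y,\mathcal L\otimes F)$ is an equivalence from parity complexes on $Y$ to graded tilting $B_\alpha$-modules.*
2. *If $E^\mu$ is the indecomposable parity complex extending $k_{Y^\mu}$, then $T(\mu)\cong\Phi(E^\mu)\langle|w_\mu|\rangle$. In particular, the Ringel dual of $B_\alpha$ is the Ext algebra of $\bigoplus_\mu E^\mu[-|w_\mu|]$.*
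3. *For all $\lambda,\mu\in\Lambda_\alpha$,*
$$(T(\mu):\Delta(\lambda))_v={}^ph^{w_\lambda,w_\mu}(v^{-1}).$$

**Theorem B.** *We have ${}^0h^{y,x}=h^{y,x}$. Thus the Hazi–Martin–Parker conjecture (1) holds in every level, for both regular and singular weights.*

Let $V(b)$ and $D(b)$ be the Weyl module and the simple module of highest weight $b$ for $SL_2$ in characteristic $p$.

**Theorem C.** *Let $\ell=2$ and let $p$ be arbitrary. Then ${}^ph^{y,1}=v^{|y|}$, and for $x\ne1$,*
$${}^ph^{y,x}=\sum_z\,[V(|z|-1):D(|x|-1)]\;v^{|y|-|z|}.$$
*The sum is over those $z\le y$ whose reduced word begins with the same letter as that of $x$.*

The embedding $T(\mu)\subset T(\mu_{\max})$ of [HMP] therefore fails in every positive characteristic (Corollary 7.1).

### 1.4 Sources of the method

The relation between cyclic quivers and affine Schubert varieties goes back to Lusztig; see also Henderson [He]. In characteristic zero, opposite Schubert varieties are known to govern inverse Kazhdan–Lusztig polynomials [KT] and Ringel duality [Yu]; compare also [So2]. Baine and Hone [BH] study tensor products of parity sheaves on Schubert and opposite Schubert varieties in finite flag varieties, and $\Phi$ is an affine analogue of their construction. Our resolutions are equivariant versions of Laumon's [La].

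## 2. Parity complexes

All spaces are defined over $\mathbb C$, and sheaves have coefficients in $k$. We use quotient stacks with finitely many points, stratified by their points, and varieties smooth over such stacks, with the induced stratification. Each stratum will be either an affine space or $BH$, with $H$ the unit group of a finite-dimensional algebra. Such strata have no nontrivial local systems and no odd cohomology.

A complex $F$ is *even* if, for each inclusion $s$ of a stratum, both $s^*F$ and $s^!F$ are sums of even shifts of the constant sheaf. A *parity complex* is a sum of shifts of even complexes. We use the following facts [JMW, §2].

**(P1)** For parity complexes $F,G$, the long exact sequences for $\operatorname{Hom}^\bullet(F,G)$ attached to a filtration by closed unions of strata break into short exact sequences. The resulting filtration has subquotients $\operatorname{Hom}^\bullet(s^*F,s^!G)$.

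**(P2)** An indecomposable parity complex restricts to an indecomposable complex, or to zero, on any open union of strata. For each stratum $S$ there is at most one indecomposable parity complex $E(S)$ supported on $\overline S$ with $E(S)|_S=k_S$. Every indecomposable parity complex is a shift of some $E(S)$.

Let $c_S(F)$ be the map on stalk cohomology induced by $s^!F\to s^*F$.

**Lemma 2.1.**

(a) *The multiplicity of $E(S)[-j]$ in a parity complex $F$ is the rank of $c_S(F)$ in degree $j$.*

(b) *Let $g$ be a smooth map such that preimages of strata are unions of strata. If $E(S)$ exists and $g^{-1}(S)$ has a dense stratum $S'$, then $g^*E(S)\cong E(S')$.*

*Proof.* (a) For $F=E(S)[-j]$ the map is the identity of $k[-j]$. Conversely, suppose $F$ is indecomposable and $c_S(F)\ne0$ in degree $j$. The morphism $s^!F\to s^*F$ is a matrix over $H^\bullet(S)$, and entries of positive degree act by zero on stalks. So some entry is an automorphism of $k_S[-j]$. On an open union of strata in which $S$ is closed, this makes $s_*k_S[-j]$ a summand of $F$. By (P2), $F\cong E(S)[-j]$.

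(b) The pullback is even by smooth base change. Let $Q'$ be a stratum lying over a stratum $Q$. Then $c_{Q'}(g^*E(S))$ factors through $c_Q(E(S))$, so it vanishes if $Q\ne S$. If $Q=S$, it is a map $k[-2c]\to k$, where $c$ is the codimension of $Q'$ in $g^{-1}(S)$. It is therefore zero unless $Q'=S'$, in which case it is the identity. Apply (a). ∎

Let $\mathfrak B$ be the stack of rank $\ell$, degree zero vector bundles on $\mathbb P^1$ with complete flags at $0$ and $\infty$. Regard these flags as periodic lattice chains. For a proper subset $J$ of the simple reflections, define $\mathfrak B_J$ by replacing the Iwahori level structure at $0$ by the parahoric one of type $J$. Let $W^J$ be the set of shortest representatives for $W/W_J$.

We use the Birkhoff decomposition in the following form (see [Ka, KT, HNY]). The points $b_w$ of $\mathfrak B_J$ are indexed by $w\in W^J$. The point $b_w$ has codimension $|w|$, and its closure consists of the $b_y$ with $y\ge w$. The map $\mathfrak B\to\mathfrak B_J$ is smooth, and the preimage of $b_w$ consists of the $b_{wu}$ with $u\in W_J$.

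**Definition.** On an open substack of $\mathfrak B$ that has finitely many points and contains $b_x$ and $b_y$, put
$${}^ph^{y,x}=\sum_j\dim H^j\big(E(b_x)_{b_y}\big)\,v^{|y|-|x|-j}.$$

Proposition 3.2 will show that $E(b_x)$ exists. By (P2) the choice of open substack does not matter. By Lemma 2.1(a) the result depends on $k$ only through $p$. Since $\mathfrak B$ is smooth, $E(b_1)$ is the constant sheaf, so ${}^ph^{y,1}=v^{|y|}$ in every level.

## 3. A Quot scheme and its two pavings

Fix $\alpha$ with $\Lambda_\alpha\ne\emptyset$. Grade $M=\bigoplus_m\mathbb C[t]u_m$ by $\mathbb Z/e$, with $\deg u_m=\kappa_m$ and $\deg t=-1$. Define
$$Y=\{\text{graded submodules }N\subset M:\ \underline{\dim}\,M/N=\alpha\},\qquad X=\{N\in Y: t^nM\subset N\}.$$

Let $\mathfrak R$ be the stack of representations of dimension $\alpha$ of the cyclic quiver with arrows $i\to i-1$. A point of $Y$ is such a representation together with generators in degrees $\kappa_1,\dots,\kappa_\ell$. So $Y$ is open in a vector bundle over $\mathfrak R$. It is a smooth quasi-projective variety, and the map
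$$q:Y\to\mathfrak R,\qquad N\mapsto M/N,$$
is smooth. The subvariety $X$ is projective, and it is the preimage of the nilpotent representations.

Let $\mathbb C^*$ act by $z\cdot t^ru_m=z^rt^ru_m$. Since the $\kappa_m$ are distinct, a monomial $t^ru_m$ is determined by $r$ and its degree. Hence the fixed points of $Y$ are the monomial submodules
$$N_\lambda=\bigoplus_mt^{\lambda_m}\mathbb C[t]u_m,\qquad\lambda\in\Lambda_\alpha.$$
Put
$$X_\lambda=\{N:\lim_{z\to0}zN=N_\lambda\},\qquad Y^\lambda=\{N:\lim_{z\to\infty}zN=N_\lambda\},$$
with inclusions $i_\lambda$ and $j_\lambda$ into $Y$. By Białynicki-Birula's theorem [BB], these are affine spaces of complementary dimensions. The limit at $\infty$ always exists: it is spanned by the terms of highest $t$-degree of the homogeneous elements of $N$. So $Y=\bigsqcup Y^\lambda$.

Let $W_J$ be the stabiliser of the point of $\overline C$ conjugate to the vectors $\kappa-\lambda$. Put $d_\lambda=|w_\lambda|$.

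**Lemma 3.1.**

(a) *$X=\bigsqcup X_\lambda$ is a closed union of Schubert cells in the partial affine flag variety of type $J$. The cell $X_\lambda$ has label $w_\lambda$ and dimension $d_\lambda$, and it is the preimage under $q$ of a single point.*

(b) *There is a smooth map $f:Y\to\mathfrak B_J$ with $f^{-1}(b_{w_\lambda})=Y^\lambda$.*

*Proof.* (a) Put $\tau=t^e$. The degree zero part of $M[t^{-1}]$ has basis $t^{\kappa_m}u_m$ over $\mathbb C[\tau^{\pm1}]$. A graded lattice $N$ is the same thing as the periodic chain of lattices $(t^jN)_0$, $j\in\mathbb Z$. For $N_\lambda$, with $a=\kappa-\lambda$, this chain is
$$\bigoplus_m\tau^{\lceil(j-a_m)/e\rceil}\,\mathbb C[\tau]\,t^{\kappa_m}u_m .$$
After completion at $0$, its stabiliser is the parahoric subgroup of the facet containing $a$. In particular, the stabiliser of $M$ is the Iwahori subgroup $\mathbf I$ of the alcove $C$.

All $N\in X$ are graded free of index $n$ in $M$, and $\alpha$ determines the degrees of their generators. So they lie in one orbit of
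$$G=\{g\in GL_\ell(\mathbb C((\tau))):\operatorname{val}\det g=0\}.$$
This orbit is $G/P_J$, and $N_\lambda=w_\lambda P_J$. The subset $X$ is closed and $\mathbf I$-stable.

As $z\to0$, conjugation by $z$ contracts $\mathbf I$ to the diagonal torus. Thus $\mathbf IN_\lambda\subset X_\lambda$. A point $N\notin X$ has no limit at $0$, because the eigenvalues of $t$ on $M/zN$ are unbounded. Hence $X_\lambda=\mathbf IN_\lambda$. The last assertion follows because the modules $M/N_\lambda$ are pairwise non-isomorphic.

(b) Extend $N$ to a subsheaf $\mathcal N\subset\mathcal O_{\mathbb P^1}^\ell$ that equals $\mathcal O^\ell$ near $\infty$. The grading makes $\mathcal N$ equivariant for the group $\boldsymbol\mu_e$ of $e$-th roots of unity.

Taking lattice chains at $0$ and $\infty$ identifies equivariant bundles with parabolic bundles on $\mathbb P^1/\boldsymbol\mu_e$ [Bi]. The chain at $\infty$ comes from $\bigoplus_m\mathbb C[t^{-1}]u_m$, whose stabiliser is the Iwahori subgroup opposite to $\mathbf I$. So the relevant component of the stack of equivariant bundles is $\mathfrak B_J$, and $\mathcal N_\lambda$ is the point $b_{w_\lambda}$. Define $f(N)=\mathcal N$.

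For $N\in Y^\lambda$, choose homogeneous elements of $N$ with leading terms $t^{\lambda_m}u_m$. They define an equivariant map $\mathcal N_\lambda\to\mathcal N$ which is an isomorphism near $\infty$. Both bundles have degree $-n$, so it is an isomorphism. Since the $Y^\lambda$ cover $Y$, we get $f^{-1}(b_{w_\lambda})=Y^\lambda$.

The differential of $f$ is the invariant part of the connecting map
$$\operatorname{Hom}(\mathcal N,\mathcal O^\ell/\mathcal N)\to\operatorname{Ext}^1(\mathcal N,\mathcal N).$$
It is surjective because $\operatorname{Ext}^1(\mathcal N,\mathcal O)=\bigoplus_mH^1(\mathcal O(\lambda_m))=0$. So $f$ is smooth. ∎

Choose a total order $\preceq$ on $\Lambda_\alpha$ refining the Bruhat order on the $w_\lambda$. The unions $X_{\preceq\lambda}$ and $Y^{\succeq\lambda}$ are closed. If $X_\nu$ meets $Y^\mu$, then $N_\nu\in\overline{Y^\mu}$, so $\nu\succeq\mu$. Also, a nontrivial $\mathbb C^*$-orbit in a smooth quasi-projective variety cannot have equal limits at $0$ and $\infty$. Therefore
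$$X_{\preceq\lambda}\subset Y^{\preceq\lambda},\qquad X_{\preceq\lambda}\cap Y^\lambda=\{N_\lambda\}.\tag{2}$$

**Proposition 3.2.** *For every $\mu\in\Lambda_\alpha$, the complex $E(b_{w_\mu})$ exists on the open substack $f(Y)$. Its pullback is $E^\mu:=E(Y^\mu)$, and $E^\mu$ is a summand of a $\mathbb C^*$-equivariant complex.*

*Proof.* Consider the stack of chains $F_1\subset\dots\subset F_\ell$ of $\boldsymbol\mu_e$-equivariant vector bundles with $\operatorname{rk}F_j=j$. The inclusions are inclusions of sheaves, so the quotients $\mathrm{gr}_j=F_j/F_{j-1}$ may have torsion. Deformations of a chain are governed by an iterated extension of the complexes $R\!\operatorname{Hom}(\mathrm{gr}_j,\mathrm{gr}_h)^{\boldsymbol\mu_e}$ with $h\le j$. On a curve these have no $H^2$, so the stack is smooth.

Order the summands of $\mathcal N_\mu=\bigoplus_m\mathcal O(-\mu_m)$ by weakly decreasing degree. Their partial sums form such a chain. Let $\mathfrak F$ be its connected component, and let $\rho:\mathfrak F\to\mathfrak B_J$ send a chain to $F_\ell$. This map is representable and projective, since it is built from relative Quot schemes.

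*Support.* The locus in $\mathfrak F$ where all $\mathrm{gr}_j$ are line bundles is open and nonempty, hence dense and connected. Equivariant line bundles on $\mathbb P^1$ are determined by discrete invariants. So on this locus the $\mathrm{gr}_j$ are the summands of $\mathcal N_\mu$, in the chosen order. Their degrees weakly decrease, so all the extensions split and $F_\ell\cong\mathcal N_\mu$. Thus $\rho_*k$ has support exactly $\overline{b_{w_\mu}}$.

*Parity.* The variety $Z=Y\times_{\mathfrak B_J}\mathfrak F$ is smooth and is projective over $Y$. It is a union of components of a scheme of chains of equivariant subsheaves of $\mathcal O^\ell$, so $\mathbb C^*$ acts on it.

The sections of a fixed subsheaf over the two standard charts are spanned by monomials. Such a subsheaf is therefore a direct sum of sheaves $\mathcal O(-a[0]-b[\infty])u_m$ with $a,b\ge0$. There are finitely many of these of any given degree, so $Z^{\mathbb C^*}$ is finite.

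By properness, the preimage of $Y^\lambda$ in $Z$ is a union of Białynicki-Birula cells. It is thus paved by affine spaces, and its compactly supported cohomology is even. The complex $f^*\rho_*k$ has constant cohomology sheaves on the affine space $Y^\lambda$, so its stalks are even. Finally, $\rho_*k$ is Verdier self-dual up to an even shift. Hence it is even on $f(Y)$.

It follows that a shift of $E(b_{w_\mu})$ is a summand of $\rho_*k$. Its pullback is $E(Y^\mu)$ by Lemma 2.1(b). Up to shift, this is a summand of the direct image of $k_Z$, which is equivariant. ∎

The block of the weight $(d,\dots,d)$ has $J=\emptyset$. For large $d$ it contains the weights $(d,\dots,d)+\kappa-w\kappa$ for all $w$ in any prescribed finite set. So every ${}^ph^{y,x}$ is defined.

For an arbitrary block, apply Lemma 2.1(b) to $Y\to\mathfrak B_J\leftarrow\mathfrak B$. Writing $F_\lambda$ for the stalk of a complex $F$ at $N_\lambda$, we obtain
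$${}^ph^{w_\lambda,w_\mu}=\sum_j\dim H^j\big((E^\mu)_\lambda\big)\,v^{d_\lambda-d_\mu-j}.\tag{3}$$

## 4. The blob algebra as an Ext algebra

For a residue sequence $\mathbf i$ of content $\alpha$, let $X_{\mathbf i}$ be the variety of chains of graded submodules
$$M=N^0\supset N^1\supset\dots\supset N^n$$
with $N^{r-1}/N^r$ one-dimensional of degree $i_r$. Choosing $N^r$ means choosing a hyperplane in $(N^{r-1}/tN^{r-1})_{i_r}$. So $X_{\mathbf i}$ is empty or an iterated projective bundle. Let $\pi_{\mathbf i}:X_{\mathbf i}\to X$ send a chain to $N^n$, and put
$$\mathcal L=\bigoplus_{\mathbf i}\mathcal L_{\mathbf i},\qquad\mathcal L_{\mathbf i}=\pi_{\mathbf i*}k[\dim X_{\mathbf i}].$$
This complex is self-dual and $\mathbb C^*$-equivariant. We also regard it as a complex on $Y$.

**Proposition 4.1.** *The complex $\mathcal L$ is a parity complex for the paving $X=\bigsqcup X_\lambda$. There is an isomorphism of graded algebras $B_\alpha\cong A:=\operatorname{Hom}^\bullet(\mathcal L,\mathcal L)$.*

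*Proof.* Let $\widetilde{\mathcal L}$ be Lusztig's complex on $\mathfrak R$, defined in the same way from complete flags of subrepresentations. It is supported on the nilpotent locus, which has finitely many points. Up to an overall shift, $\mathcal L=q^*\widetilde{\mathcal L}$.

There is a graded isomorphism
$$R_\alpha\cong\operatorname{Hom}^\bullet(\widetilde{\mathcal L},\widetilde{\mathcal L}),$$
where $R_\alpha$ is the summand of $R_n$ of content $\alpha$. Under it, $e(\mathbf i)$ is the projection to the $\mathbf i$-th summand, and $y_r$ is, up to sign, the first Chern class of the $r$-th subquotient. This is [VV, Theorem 3.6] in characteristic zero. For arbitrary coefficients and any quiver without loops, see [Ma, §2]. Our conventions differ from theirs only by reversing the order of the strands and changing signs of generators.

*Parity.* We show by induction that the variety of flags of a given type in a nilpotent representation $V$ has an affine paving. Decompose $V$ into graded Jordan blocks. Let $v_1,v_2,\dots$ span those socles that lie in the required degree, listed by decreasing block size.

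Embedding the $j$-th block in the earlier ones gives an automorphism of $V$, algebraic in the scalars $c_h$, which sends $v_j$ to $v_j+\sum_{h<j}c_hv_h$. So the flags whose smallest term is spanned by a vector of this form make up the product of $\mathbb A^{j-1}$ with a variety of flags in $V/\mathbb Cv_j$. This gives the paving. By self-duality, $\widetilde{\mathcal L}$ and $\mathcal L$ are parity complexes.

*Surjectivity.* Filter the source and target of $q^*:R_\alpha\to A$ as in (P1). By smooth base change, the map on the subquotient at a point $S$ of the nilpotent locus is a sum of shifted copies of $H^\bullet(S)\to H^\bullet(q^{-1}S)$. This is surjective, because $q^{-1}S$ is empty or an affine space. So $q^*$ is surjective.

*Relations.* If $X_{\mathbf i}\ne\emptyset$, then $i_1=\kappa_m$ for some $m$, and $N^1$ is uniquely determined. So the first line bundle is trivial and $y_1\mapsto0$. The generators of $N^1$ have degrees $\kappa_m-1$ and $\kappa_{m'}$ for $m'\ne m$. None of these equals $\kappa_m+1$, so $i_2\ne i_1+1$. Thus $q^*$ factors through $B_\alpha$.

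*Dimension.* The fibre $\pi_{\mathbf i}^{-1}(N_\lambda)$ has only even cohomology. So its total Betti number is its number of $\mathbb C^*$-fixed points. These are the chains of monomial submodules, which are the standard tableaux. Hence
$$\dim H^\bullet\big((\mathcal L_{\mathbf i})_\lambda\big)=\#\{\mathfrak t\in\mathrm{Std}(\lambda)\text{ with residue sequence }\mathbf i\}.\tag{4}$$
By (P1), self-duality and (C),
$$\dim A=\sum_{\lambda\in\Lambda_\alpha}|\mathrm{Std}(\lambda)|^2=\dim B_\alpha.\qquad∎$$

Let $E_\lambda=E(X_\lambda)[d_\lambda]$ be the self-dual parity sheaf of the Schubert cell $X_\lambda$. The algebra $A$ has $|\Lambda_\alpha|$ simple modules. So by (P2), every $E_\lambda$ occurs, up to shift, as a summand of $\mathcal L$.

We will twice use the following observation.

**(U)** A unitriangular matrix admits only one bijection from rows to columns along which all entries are nonzero.

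**Lemma 4.2.** *As graded $A$-modules, $H^\bullet(X_\lambda,i_\lambda^!\mathcal L)\cong\Delta(\lambda)\langle-d_\lambda\rangle$, and $H^\bullet(\mathcal L_\lambda)$ is a shift of $\nabla(\lambda)$.*

*Proof.* Put $\Delta'_\lambda=\operatorname{Hom}^\bullet(i_{\lambda!}k[d_\lambda],\mathcal L)$. By (P1) this is a quotient of the indecomposable projective module $\operatorname{Hom}^\bullet(E_\lambda,\mathcal L)$. Let $S_\lambda$ be its head. Then
$$[\Delta'_\lambda:S_\nu]_v=\sum_j\dim\operatorname{Hom}^j(i_{\lambda!}k[d_\lambda],E_\nu)\,v^j.\tag{5}$$
This matrix is unitriangular for $\preceq$.

By (4) and self-duality, $\dim e(\mathbf i)\Delta'_\lambda=\dim e(\mathbf i)\Delta(\lambda)$ for every $\mathbf i$. These dimensions determine a class in the ungraded Grothendieck group, because by (C) the matrix $(\dim e(\mathbf i^\nu)\Delta(\lambda))$ is triangular with nonzero diagonal. So $\Delta'_\lambda$ and $\Delta(\lambda)$ have the same composition factors. By (U), $S_\lambda\cong L(\lambda)$.

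The Weyl module is the largest quotient of the projective cover of $L(\lambda)$ whose composition factors are at most $\lambda$ in the quasi-hereditary order. Hence $\Delta'_\lambda$ is a quotient of $\Delta(\lambda)$, and the two are isomorphic by dimension.

Their gradings then agree up to shift. The head $S_\lambda$ is the multiplicity space of $E_\lambda$ in $\mathcal L$, so its graded dimension is symmetric under $v\mapsto v^{-1}$. The same holds for $L(\lambda)$, so the shift is zero.

The same argument shows that $\operatorname{Hom}^\bullet(\mathcal L,i_{\lambda*}k[d_\lambda])$ is the right Weyl module. Its linear dual is $\nabla(\lambda)$, and by adjunction it is also a shift of $H^\bullet(\mathcal L_\lambda)$. ∎

## 5. Proof of Theorem A

We use Braden's hyperbolic localisation theorem [Br] in the following form. Let $K$ be a summand of a $\mathbb C^*$-equivariant complex on an invariant open neighbourhood of $N_\lambda$ in $Y$. Then
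$$H_c^\bullet(Y^\lambda,j_\lambda^*K)\cong H^\bullet(X_\lambda,i_\lambda^!K),\qquad H_c^\bullet(X_\lambda,i_\lambda^*K)\cong H^\bullet(Y^\lambda,j_\lambda^!K).\tag{6}$$
These isomorphisms come from natural transformations on the ordinary derived category, so they are compatible with all morphisms. By Proposition 3.2 and (P2), they apply to every parity complex $F$ on $Y=\bigsqcup Y^\lambda$.

**Step 1: $\Phi(F)$ has a Weyl filtration.** We may assume that $F$ is even. Since $\mathcal L$ has compact support, $\Phi(F)=H_c^\bullet(Y,\mathcal L\otimes F)$. Filter $Y$ by the open sets $Y^{\preceq\lambda}$. By (6) and Lemma 4.2, the contribution of $Y^\lambda$ is the $A$-module
$$H_c^\bullet(Y^\lambda,j_\lambda^*\mathcal L)\otimes H^\bullet(F_\lambda)\cong\Delta(\lambda)\langle-d_\lambda\rangle\otimes H^\bullet(F_\lambda).$$
For every $\lambda$, the $e(\mathbf i)$-part lies in degrees congruent to $\dim X_{\mathbf i}$ modulo $2$. So all connecting maps vanish. Thus $\Phi(F)$ has a Weyl filtration, with
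$$(\Phi(F):\Delta(\lambda))_v=\sum_j\dim H^j(F_\lambda)\,v^{j-d_\lambda}.\tag{7}$$

**Step 2: $\Phi(F)$ has a dual Weyl filtration.** Filter $X$ instead, by the closed sets $X_{\preceq\lambda}$. By (6), the contribution of $X_\lambda$ is
$$H^\bullet(\mathcal L_\lambda)\otimes H_c^\bullet(X_\lambda,i_\lambda^*F)\cong H^\bullet(\mathcal L_\lambda)\otimes H^\bullet(Y^\lambda,j_\lambda^!F).$$
The connecting maps again vanish by parity. By Lemma 4.2, $\Phi(F)$ is therefore tilting, and
$$(\Phi(F):\nabla(\lambda))=\dim H^\bullet(Y^\lambda,j_\lambda^!F).\tag{8}$$

The short exact sequences in Steps 1 and 2 remain exact when $\mathcal L$ is replaced by one of its summands.

**Step 3: $\Phi$ is faithful.** Let $\varphi:F\to F'$ be a nonzero morphism of parity complexes. Choose $\lambda$ minimal such that $\varphi$ is nonzero on $U=Y^{\preceq\lambda}$. Let $j:Y^\lambda\to U$ be the closed inclusion, and let $u$ be the complementary open inclusion. Since $u^*\varphi=0$, the restriction of $\varphi$ to $U$ factors as
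$$F\xrightarrow{\ \beta\ }j_*j^*F\xrightarrow{\ j_*\theta\ }j_*j^!F'\xrightarrow{\ \gamma\ }F',\qquad\theta\ne0.$$

Consider the functor $\Psi=H^\bullet(U,E_\lambda[-d_\lambda]\otimes-)$. By (2), the support of $E_\lambda$ lies in $U$. So, as a functor to vector spaces, $\Psi$ is a summand of a shift of $\Phi$. It suffices to show that $\Psi(\varphi)\ne0$.

The map $\Psi(\beta)$ is surjective by Step 1, applied to $E_\lambda$.

By (2), the support of $E_\lambda$ meets $Y^\lambda$ only at $N_\lambda$. So $\Psi(j_*\theta)$ is the map induced by $\theta$ on the stalk there. It is nonzero, because $\theta$ is a nonzero map between sums of shifted constant sheaves on an affine space.

For $\gamma$, use the fact that $X_\lambda$ is open in the support of $E_\lambda$. This gives a commutative square
$$\begin{array}{ccc}H_c^\bullet(X_\lambda,i_\lambda^*j_*j^!F')&\longrightarrow&H_c^\bullet(X_\lambda,i_\lambda^*F')\\ \downarrow&&\downarrow\\ \Psi(j_*j^!F')&\xrightarrow{\ \Psi(\gamma)\ }&\Psi(F').\end{array}$$
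The left arrow is an isomorphism by (2). The right arrow is injective by Step 2, applied to $E_\lambda$. The top arrow is an isomorphism, because (6) gives
$$H_c^\bullet(X_\lambda,i_\lambda^*u_*u^*F')\cong H^\bullet(Y^\lambda,j^!u_*u^*F')=0.$$
So $\Psi(\gamma)$ is injective. Hence $\Psi(\varphi)\ne0$.

**Step 4: conclusion.** By (7), (8) and (P1),
$$\dim\operatorname{Hom}_A(\Phi F,\Phi F')=\sum_\lambda(\Phi F:\Delta(\lambda))(\Phi F':\nabla(\lambda))=\dim\operatorname{Hom}^\bullet(F,F').$$
Here the left side counts homomorphisms of all degrees. Together with Step 3, this shows that $\Phi$ is fully faithful.

The modules $\Phi(E^\mu)$ are therefore indecomposable tilting modules, pairwise non-isomorphic even up to shift. There are $|\Lambda_\alpha|$ of them, so up to shift they are all the indecomposable tilting modules. By (7), their matrix of Weyl multiplicities is unitriangular. By (U), $\Phi(E^\mu)$ is a shift of $T(\mu)$.

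Taking $\lambda=\mu$ in (7) gives $T(\mu)\cong\Phi(E^\mu)\langle d_\mu\rangle$. Part 3 now follows from (3) and (7). ∎

**Corollary 5.1.** *In every level and characteristic, the weight $\mu_{\max}\in\Lambda_\alpha$ with $w_{\mu_{\max}}=1$ satisfies*
$$T(\mu_{\max})\cong\bigoplus_{\mathbf i}H^\bullet(X_{\mathbf i},k)\langle-\dim X_{\mathbf i}\rangle,\qquad (T(\mu_{\max}):\Delta(\lambda))_v=v^{-d_\lambda}.$$

*Proof.* Since $Y$ is smooth, $E^{\mu_{\max}}=k_Y$. ∎

## 6. Proof of Theorem B

Let $p=0$. Identify $\Lambda_\alpha$ with $\Gamma=\{w_\lambda\}$, which is a Bruhat ideal in $W^J$ by Lemma 3.1(a).

Both $E_y$ and $E^x$ are indecomposable summands of shifted proper direct images of constant sheaves on smooth varieties. By the decomposition theorem, they are shifted intersection cohomology complexes. The cell $Y^y$ has codimension $|y|$. So the support condition for $E^x$, together with (7), gives
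$$[T(x)]\in[\Delta(x)]+\sum_{y\ne x}v^{-1}\mathbb Z[v^{-1}]\,[\Delta(y)].\tag{9}$$

We use the Hecke algebra notation of [So1]. Let $\mathcal M=\mathcal H\otimes_{\mathcal H_J}\mathbb Z[v^{\pm1}]$, where $H_s$ acts by $v^{-1}$ for $s\in J$. It has standard basis $M_x=H_x\otimes1$ for $x\in W^J$, and bar-invariant basis $\underline M_y=\sum_xm_{x,y}M_x$.

The $m_{x,y}$ compute the local intersection cohomology of Schubert varieties in $G/P_J$ (Kazhdan–Lusztig and Deodhar; see [KT]). Hence (5) says that $[\Delta(x):L(y)]_v=m_{x,y}$.

Pair the graded Grothendieck group of $B_\alpha$ with the span of $\{M_y:y\in\Gamma\}$ by $\langle[\Delta(x)],M_y\rangle=\delta_{x,y}$. Then $\langle[L(x)],\underline M_y\rangle=\delta_{x,y}$. Consequently, the pairing of a self-dual module with a bar-invariant element is bar-invariant.

Now take the second bar-invariant Kazhdan–Lusztig basis of $\mathcal H$ [So1, §2]:
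$$\widetilde H_y=\sum_z(-1)^{|y|+|z|}h_{z,y}(v^{-1})H_z,\qquad\text{so that}\qquad H_y=\sum_zh^{y,z}(v^{-1})\widetilde H_z.$$
If $zs<z$ for some $s\in J$, then $\widetilde H_zH_s=-v\widetilde H_z$, and so $\widetilde H_z\otimes1=0$. For $z\in\Gamma$, the element $\widetilde M_z=\widetilde H_z\otimes1$ is bar-invariant and lies in $M_z+\sum_{x<z}v^{-1}\mathbb Z[v^{-1}]M_x$.

Thus $\langle[T(x)],\widetilde M_z\rangle$ is bar-invariant. By (9) it lies in $\delta_{x,z}+v^{-1}\mathbb Z[v^{-1}]$, so it equals $\delta_{x,z}$. Therefore
$$(T(x):\Delta(y))_v=\langle[T(x)],M_y\rangle=\sum_{z\in\Gamma}h^{y,z}(v^{-1})\langle[T(x)],\widetilde M_z\rangle=h^{y,x}(v^{-1}).$$
Every pair $x,y\in W$ occurs in some regular block, so Theorem A gives ${}^0h^{y,x}=h^{y,x}$. ∎

## 7. Proof of Theorem C

Let $\ell=2$. The case $x=1$ was treated in §2, so assume $x\ne1$.

**Step 1: reduction to bundles without flags.** Let $s,s'$ be the simple reflections, possibly equal, with $sx>x$ and $xs'>x$. Forget the corresponding members of the lattice chains at $\infty$ and $0$. This gives a $\mathbb P^1\times\mathbb P^1$-bundle
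$$g:\mathfrak B\to\mathrm{Bun},$$
where $\mathrm{Bun}$ is the stack of rank two bundles of a fixed degree. The preimages of points are the double cosets in $\langle s\rangle\backslash W/\langle s'\rangle$.

The non-open points of $\mathrm{Bun}$ are the twists $\mathcal E_b$ of $\mathcal O\oplus\mathcal O(-b-2)$, where $b\ge0$ has a fixed parity. All indices $a,b,c,c'$ below are non-negative and have this parity.

The point $\mathcal E_b$ has codimension $b+1$. So the shortest element $z_b$ of its double coset has length $b+1$. It has the same first and last letters as $x$; in particular $x=z_{|x|-1}$. Write $E(b)$ for the parity complex attached to $\mathcal E_b$. Its existence follows from Step 2, and then $g^*E(b)=E(b_{z_b})$ by Lemma 2.1(b). Put
$$P_{c,b}=\sum_j\dim H^j\big(E(b)_{\mathcal E_c}\big)\,v^{c-b-j}.$$

**Step 2: a resolution.** Let $\mathfrak S_a$ be the stack of pairs $F\subset\mathcal E$, where $\mathcal E\in\mathrm{Bun}$ and $F$ is a rank one subsheaf with the same degree as the larger summand of $\mathcal E_a$. As in Proposition 3.2, this stack is smooth and the map $\sigma_a:\mathfrak S_a\to\mathrm{Bun}$ is projective.

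The fibre over $\mathcal E_b$ is $\mathbb P^r$, with $r=(b-a)/2$, when $b\ge a$. All other fibres are empty. So $\sigma_{a*}k$ is even, and $E(a)$ exists.

We compute the multiplicities of its summands using Lemma 2.1(a). Twist so that $\mathcal E_b=\mathcal O\oplus\mathcal O(-b-2)$. The universal extension gives a map
$$S=H^1(\mathcal O(-b-2))=\operatorname{Ext}^1(\mathcal E_b,\mathcal E_b)\longrightarrow\mathrm{Bun}.$$
It is smooth near $0$, and only $0$ maps to $\mathcal E_b$. So $\widetilde S=S\times_{\mathrm{Bun}}\mathfrak S_a$ is smooth near the fibre $\mathbb P^r$ over $0$. The map of Lemma 2.1(a) is
$$H^\bullet(\widetilde S,\widetilde S\setminus\mathbb P^r)\to H^\bullet(\mathbb P^r).$$
Under the Thom isomorphism, this is multiplication by the Euler class of the normal bundle $\mathcal V$ of $\mathbb P^r$ in $\widetilde S$.

A point of $\mathbb P^r$ is a nonzero map $\phi:F=\mathcal O(-r)\to\mathcal O$, taken up to scalar. The normal space there consists of the first-order deformations of $\mathcal E_b$ along which $F$ deforms as a subsheaf. This is the kernel of
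$$\operatorname{Ext}^1(\mathcal E_b,\mathcal E_b)\to\operatorname{Ext}^1(F,\mathcal E_b/F).$$
That map is multiplication by $\phi$ from $H^1(\mathcal O(-b-2))$ to $H^1(\mathcal O(r-b-2))$. It is surjective and linear in $\phi$. We obtain an exact sequence on $\mathbb P^r$:
$$0\to\mathcal V\to\mathcal O^{\oplus(b+1)}\to\mathcal O(1)^{\oplus(b+1-r)}\to0.$$
If $\eta$ is the hyperplane class, the total Chern class of $\mathcal V$ is $(1+\eta)^{-(b+1-r)}$. So its Euler class is
$$(-1)^r\binom br\eta^r.$$

Hence $E(b)[-2r]$ occurs once in $\sigma_{a*}k$ if $\binom br\ne0$ in $k$, and does not occur otherwise. No other shift of $E(b)$ occurs.

By Steinberg's tensor product theorem and Lucas's theorem, the weight space $D(b)_{b-2r}$ is one-dimensional if $\binom br\ne0$ in $k$, and is zero otherwise. Since $b-2r=a$, we have proved that
$$\sigma_{a*}k\cong\bigoplus_{b\ge a}E(b)[a-b]^{\oplus\dim D(b)_a}.$$

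**Step 3: solving for the stalks.** Taking stalks at $\mathcal E_c$ gives, for each $a\le c$,
$$\sum_{a\le b\le c}\dim D(b)_a\cdot P_{c,b}=\sum_{a\le c'\le c}v^{c-c'}.$$
This system is unitriangular, so it has a unique solution. The sum $\sum_b[V(c'):D(b)]\dim D(b)_a=\dim V(c')_a$ equals $1$ for $c'\ge a$ and $0$ otherwise. So the solution is
$$P_{c,b}=\sum_{c'\le c}[V(c'):D(b)]\,v^{c-c'}.$$

If $y$ lies in the double coset of $z_c$, then ${}^ph^{y,x}=v^{|y|-c-1}P_{c,|x|-1}$. Moreover $z_{c'}\le y$ exactly when $c'\le c$. This gives the formula of Theorem C, since elements $z$ with $|z|\not\equiv|x|\pmod2$ contribute zero. If $y$ lies in the double coset of $1$, both sides of the formula vanish. ∎

**Corollary 7.1.** *Let $\ell=2$ and $p>0$. The multiplicities $(T(\mu):\Delta(\lambda))$ are unbounded as $n$ grows, even when $w_\mu$ is a simple reflection. In general $T(\mu)$ does not embed in $T(\mu_{\max})$.*

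*Proof.* The trivial module is a composition factor of $V(2p^j-2)$ for every $j\ge0$. This follows by induction from the character identity
$$\operatorname{ch}V(pm+p-2)=\operatorname{ch}V(m)^{\mathrm{Fr}}\cdot\operatorname{ch}V(p-2)+\operatorname{ch}V(m-1)^{\mathrm{Fr}}.$$
For a simple reflection $s$, Theorem C then gives ${}^ph^{y,s}(1)\ge\#\{j:2p^j-1<|y|\}$, which is unbounded.

If $T(\mu)$ embeds in $T(\mu_{\max})$, then self-duality and Corollary 5.1 give
$$(T(\mu):\Delta(\lambda))=\dim\operatorname{Hom}(\Delta(\lambda),T(\mu))\le\dim\operatorname{Hom}(\Delta(\lambda),T(\mu_{\max}))=1.$$
So no embedding exists once some multiplicity exceeds $1$. ∎

**Remarks.**

1. The polynomials ${}^ph^{y,x}$ are not obtained by inverting the matrix of $p$-Kazhdan–Lusztig polynomials. Take $\ell=p=2$, with simple reflections $s_0,s_1$. Then ${}^2h_{s_0,s_0s_1s_0}=v^2+1$, and signed inversion gives $v^2-1$. Theorem C gives ${}^2h^{s_0s_1s_0,s_0}=v^2+1$.

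2. The open substack of $\mathfrak B$ on which the bundle is trivial is $B^-\backslash GL_\ell/B$. Hence ${}^ph^{y,x}={}^ph_{w_0y,w_0x}$ for $x,y\in S_\ell$, where $w_0$ is the longest element. A closed formula in all levels would therefore include one for all $p$-Kazhdan–Lusztig polynomials of symmetric groups.

## References

[AMRW] P. Achar, S. Makisumi, S. Riche, G. Williamson, *Koszul duality for Kac–Moody groups and characters of tilting modules*, J. Amer. Math. Soc. 32 (2019).

[BB] A. Białynicki-Birula, *Some theorems on actions of algebraic groups*, Ann. of Math. 98 (1973).

[BCH] C. Bowman, A. Cox, A. Hazi, *Path isomorphisms between quiver Hecke and diagrammatic Bott–Samelson endomorphism algebras*, Adv. Math. 429 (2023).

[BCHM] C. Bowman, A. Cox, A. Hazi, D. Michailidis, *Path combinatorics and light leaves for quiver Hecke algebras*, arXiv:2009.01705.

[BCS] C. Bowman, A. Cox, L. Speyer, *A family of graded decomposition numbers for diagrammatic Cherednik algebras*, IMRN (2017).

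[BH] J. Baine, C. Hone, *The geometry of tilting composition series via Richardson varieties*, arXiv:2601.16937.

[Bi] I. Biswas, *Parabolic bundles as orbifold bundles*, Duke Math. J. 88 (1997).

[Bo] C. Bowman, *The many graded cellular bases of Hecke algebras*, arXiv:1702.06579.

[Br] T. Braden, *Hyperbolic localization of intersection cohomology*, Transform. Groups 8 (2003).

[CGM] A. Cox, J. Graham, P. Martin, *The blob algebra in positive characteristic*, J. Algebra 266 (2003).

[He] A. Henderson, *Nilpotent orbits of linear and cyclic quivers and Kazhdan–Lusztig polynomials of type A*, Represent. Theory 11 (2007).

[HMP] A. Hazi, P. Martin, A. Parker, *Indecomposable tilting modules for the blob algebra*, arXiv:1809.10612.

[HNY] J. Heinloth, B. C. Ngô, Z. Yun, *Kloosterman sheaves for reductive groups*, Ann. of Math. 177 (2013).

[JMW] D. Juteau, C. Mautner, G. Williamson, *Parity sheaves*, J. Amer. Math. Soc. 27 (2014).

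[Ka] M. Kashiwara, *The flag manifold of Kac–Moody Lie algebra*, in Algebraic Analysis, Geometry, and Number Theory, Johns Hopkins Univ. Press, 1989.

[KT] M. Kashiwara, T. Tanisaki, *Parabolic Kazhdan–Lusztig polynomials and Schubert varieties*, J. Algebra 249 (2002).

[La] G. Laumon, *Faisceaux automorphes liés aux séries d'Eisenstein*, in Automorphic Forms, Shimura Varieties, and L-functions I, Academic Press, 1990.

[LP] N. Libedinsky, D. Plaza, *Blob algebra approach to modular representation theory*, arXiv:1801.07200.

[LR] D. Lobos, S. Ryom-Hansen, *Graded cellular basis and Jucys–Murphy elements for generalized blob algebras*, J. Pure Appl. Algebra 224 (2020).

[Ma] R. Maksimau, *Canonical basis, KLR-algebras and parity sheaves*, arXiv:1301.6261.

[So1] W. Soergel, *Kazhdan–Lusztig polynomials and a combinatoric for tilting modules*, Represent. Theory 1 (1997).

[So2] W. Soergel, *Character formulas for tilting modules over Kac–Moody algebras*, Represent. Theory 2 (1998).

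[VV] M. Varagnolo, E. Vasserot, *Canonical bases and KLR-algebras*, J. Reine Angew. Math. 659 (2011).

[We] B. Webster, *Rouquier's conjecture and diagrammatic algebra*, Forum Math. Sigma 5 (2017).

[Yu] Z. Yun, *Weights of mixed tilting sheaves and geometric Ringel duality*, Selecta Math. 14 (2009).
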